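\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\one}[1]{\mathbf 1\{#1\}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{On betting for the mean of a drifting sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence sequences for the running average of the conditional means of a bounded sequence, with no assumption on how these means evolve. We determine which coin-betting procedures, designed for a constant mean, remain valid in this setting: they are exactly the mixtures of bets with a fixed odds ratio. One such mixture has regret $\frac12\log t+O(1)$ against the best constant bet at every candidate mean, and yields a closed-form, asymptotically sharp empirical Bernstein bound. We also find the minimax regret among all e-processes for the running mean. At horizon $n$ it is $\frac54\log n+\log c_\star+o(1)$, with an explicit $c_\star$, whereas it is $\frac12\log n+O(1)$ for a constant mean.
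\end{abstract}

\section{Introduction}

A \emph{confidence sequence} is a sequence of sets that, with high probability, contain a target at all times simultaneously \citep{darling67}. In many sequential experiments there is no fixed mean to target, since the population, the treatment, or the forecasters under comparison change as data come in. One then estimates the \emph{running mean}, the average of the conditional means of the observations collected so far. This quantity is well defined for any bounded sequence. It is the target used for treatment effects by \citet{howard21}, for forecast comparison by \citet{choe24}, and for off-policy evaluation by \citet{waudby24off}.

When the conditional mean is constant, the problem is well understood. Confidence sequences based on \emph{coin-betting} are among the tightest available \citep{waudby24,orabona24}, and every e-process for a given value of the mean is dominated by the wealth of a coin-betting player \citep{clerico25}. Moreover, the universal portfolio comes within $\frac12\log t+O(1)$ of the log-wealth of the best constant bet, and no e-process can guarantee a smaller leading term.

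Much less is known under drift. As \citet{mineiro22} points out, the usual betting constructions then cover a data-dependent weighted average of the conditional means, and not the running mean. The best available methods rely instead on supermartingales of empirical Bernstein type \citep{howard21,mineiro22,chugg25}, which can fall behind the best constant bet by an amount linear in $t$ (see Section~\ref{sec:persp}). This leaves a basic question. \emph{Can one bet for a drifting mean as efficiently as for a constant one, and if not, what is the price?}

We answer in three steps. First, we show that mixtures of bets with a \emph{fixed odds ratio} are valid under arbitrary drift, and that one of them matches the guarantee of the universal portfolio up to a term that does not depend on $t$ (Theorem~\ref{thm:valid}). The validity argument is short, and its key inequality is classical. As a by-product we obtain a closed-form bound with half-width asymptotic to $\sigma\sqrt{\log t/t}$. \citet{chugg25} asked for such a bound and obtained it up to a constant factor.

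Second, we prove that there are no other examples. If a coin-betting procedure is an e-process for the running mean, then it is a fixed-odds mixture (Theorem~\ref{thm:rigid}). No regularity in the candidate mean is assumed, and the first bet turns out to determine all the later ones.

Third, we compute the price of drift among \emph{all} e-processes (Theorem~\ref{thm:price}). The minimax regret at horizon $n$ is
\[
\tfrac54\log n+\log c_\star+o(1)\,,\qquad c_\star=\frac{\sqrt\pi}{4\,(2e)^{1/4}}\approx0.29\,.
\]
If the candidate means are restricted to $[\varepsilon,1-\varepsilon]$, it is $\frac12\log n+\frac34\log\min\{n,\log\frac1\varepsilon\}+O(1)$. So drift costs only a constant away from the endpoints, while it changes the leading term near them. This also gives the sharp form of the inequality of \citet{maurer04} for arbitrarily dependent variables.

\subsection*{Notation}
We write $x^t=(x_1,\dots,x_t)$ and $\bar x_t=\frac1t\sum_{i\le t}x_i$. The binary relative entropy is $\kl(p,m)=p\log\frac pm+(1-p)\log\frac{1-p}{1-m}$, the Beta function is $B$, and $0^0=1$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

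\section{Running means and coin-betting}

\subsection{E-processes for the running mean}
A \emph{model} is a filtered probability space carrying an adapted sequence $(X_t)_{t\ge1}$ with values in $[0,1]$. It is \emph{binary} if the values lie in $\{0,1\}$. We set
\[
\mu_t=\E[X_t|\F_{t-1}]\,,\qquad \bar\mu_t=\frac1t\sum_{i=1}^t\mu_i\,.
\]
On the event $\bar\mu_t\in\{0,1\}$ we have $\bar X_t=\bar\mu_t$ almost surely, so the endpoints need no testing. We therefore work with candidate means $m\in(0,1)$, and extend functions of $(x^t,m)$ by zero to $m\in\{0,1\}$.

\begin{definition}
A \emph{running e-process} is a sequence $E=(E_t)_{t\ge1}$ of Borel functions $E_t:[0,1]^t\times(0,1)\to[0,\infty)$ such that $\E[E_\tau(X^\tau,\bar\mu_\tau)]\le1$ for every model and every bounded stopping time $\tau\ge1$.
\end{definition}

All the models that we construct use their natural filtration, so our results are unchanged if only these filtrations are allowed.

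\begin{proposition}\label{prop:cs}
Let $E$ be a running e-process and $\delta\in(0,1)$. In every model,
\[
\Pp\big(E_t(X^t,\bar\mu_t)<1/\delta\,,\ \forall t\ge1\big)\ge1-\delta\,.
\]
\end{proposition}
\begin{proof}
Stop at the first crossing of $1/\delta$ or at time $n$, whichever comes first. Apply Markov's inequality and let $n\to\infty$.
\end{proof}

Hence the sets $\{m\in(0,1):E_t(X^t,m)<1/\delta\}$, with $\bar X_t$ added when it equals $0$ or $1$, form a confidence sequence for the running mean.

\subsection{Lossless procedures and regret}
For $m\in(0,1)$ let $I_m=[-\frac1{1-m},\frac1m]$.

\begin{definition}
A running e-process $E$ is \emph{lossless} if, for every $m\in(0,1)$, there are Borel maps $\lambda_i(\cdot,m):[0,1]^{i-1}\to I_m$ such that
\begin{equation}\label{eq:coin}
E_t(x^t,m)=\prod_{i=1}^t\big(1+\lambda_i(x^{i-1},m)(x_i-m)\big)\,,\qquad\forall t\ge1\,.
\end{equation}
\end{definition}

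The name is justified by Theorem~3 of \citet{clerico25}. It states that, for the hypothesis that $\mu_t=m$ for all $t$, every e-process is pointwise dominated by one of the form \eqref{eq:coin}, and that those of this form admit no pointwise improvement. Thus $E$ is lossless exactly when a statistician who knew the mean to be constant could not improve it pointwise at any $m$.

Our benchmark is the wealth of the best constant bet,
\[
K_t(x^t,m)=\max_{\lambda\in I_m}\prod_{i=1}^t\big(1+\lambda(x_i-m)\big)\,.
\]
The quantity $\frac1t\log K_t$ is the smallest relative entropy from the empirical distribution to a law on $[0,1]$ with mean $m$ \citep{honda10}. Bounding $x\mapsto\log(1+\lambda(x-m))$ from below by its chord gives
\begin{equation}\label{eq:kl}
K_t(x^t,m)\ge e^{t\,\kl(\bar x_t,m)}\,,\qquad\text{with equality for }x^t\in\{0,1\}^t\,.
\end{equation}
As a maximum of multi-affine functions, $K_t$ is convex in each $x_i$. We call $\log(K_t/E_t)$ the \emph{regret} of $E$.

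\section{Fixed-odds betting}

For $u\in[0,\infty)$ let $g_u(x)=1-x+ux$, and let $g_\infty(x)=x$. For a probability measure $\rho$ on $[0,\infty]$, define
\[
W^u_t(x^t,m)=\prod_{i=1}^t\frac{g_u(x_i)}{g_u(m)}\,,\qquad W^\rho_t=\int W^u_t\,\rho(\dd u)\,.
\]
We have $g_u(x)/g_u(m)=1+\lambda^u(m)(x-m)$, where $\lambda^u(m)=(u-1)/g_u(m)$ and $\lambda^\infty(m)=1/m$. For each $m$, the map $u\mapsto\lambda^u(m)$ is a homeomorphism from $[0,\infty]$ to $I_m$, so $K_t=\max_uW^u_t$.

For $u\in(0,\infty)$ let $b=b(u,m)=um/g_u(m)$. The odds of $b$ are $u$ times the odds of $m$, and on binary data $W^u_t$ is the likelihood ratio of $\mathrm{Bernoulli}(b)$ to $\mathrm{Bernoulli}(m)$. We call $W^\rho$ a \emph{fixed-odds mixture}. What matters in this definition is that the prior on the odds ratio $u$ is the same for all $m$.

We will often compare $K_t$ with the integrals
\[
Z^\alpha_t(x^t,m)=\int_0^\infty W^u_t(x^t,m)\,\big(b(1-b)\big)^\alpha\,\frac{\dd u}u\,,\qquad\alpha\in\{\tfrac14,\tfrac12\}\,.
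\]
Note that $Z_t^{1/2}/\pi$ is the wealth of the universal portfolio of \citet{cover96}. The next lemma collects standard facts about it.

\begin{lemma}\label{lem:KT}
If $x^t\in\{0,1\}^t$ contains $k$ ones, then
\[
K_t=\kappa^\alpha_{t,k}\,Z^\alpha_t\,,\qquad \kappa^\alpha_{t,k}=\frac{(k/t)^k(1-k/t)^{t-k}}{B(k+\alpha,t-k+\alpha)}\,.
\]
We have $\kappa^{1/2}_{t,k}\ge c\sqrt t$, and $\kappa^{1/2}_{t,k}\sim\sqrt{t/(2\pi)}$ as $\min\{k,t-k\}\to\infty$. For fixed $k$, $\kappa^{1/4}_{t,k}=\kappa^{1/4}_{t,t-k}=O(t^{1/4})$. Finally, $K_t\le\frac2\pi\sqrt t\,Z^{1/2}_t$ for all $x^t\in[0,1]^t$.
\end{lemma}
\begin{proof}
On binary data $W^u_t=b^k(1-b)^{t-k}/(m^k(1-m)^{t-k})$. Since $\dd u/u=\dd b/(b(1-b))$, the identity follows from \eqref{eq:kl}. Next, $\kappa^{1/2}_{t,k}=t!\,e^tt^{-t}s_ks_{t-k}$, where $s_k=k^ke^{-k}/\Gamma(k+\frac12)$ is positive and tends to $1/\sqrt{2\pi}$. Stirling's formula gives the claims for $\alpha=\frac12$, and $\Gamma(t+\frac12)/\Gamma(t-k+\frac14)\sim t^{k+1/4}$ gives the one for $\alpha=\frac14$. The bound $\kappa^{1/2}_{t,k}\le\frac2\pi\sqrt t$ is Lemma~1 of \citet{willems95}. It gives the last inequality on $\{0,1\}^t$. This extends to $[0,1]^t$, as $K_t$ is convex and $Z^{1/2}_t$ is affine in each $x_i$.
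\end{proof}

\subsection{Validity under arbitrary drift}

\begin{theorem}\label{thm:valid}
Every fixed-odds mixture $W^\rho$ is a lossless running e-process, and is convex in $m$. If $\log u$ is standard Cauchy under $\rho$, then for all $t$, $x^t$ and $m$,
\begin{equation}\label{eq:regret}
K_t(x^t,m)\le2\sqrt t\,\Big(8+\log^2\tfrac m{1-m}\Big)\,W^\rho_t(x^t,m)\,.
\end{equation}
\end{theorem}
\begin{proof}
As $g_u$ is affine and non-negative, $M^u_t=\prod_{i\le t}g_u(X_i)/g_u(\mu_i)$ is a non-negative martingale with mean one in every model (here $0/0=1$). By the AM--GM inequality,
\begin{equation}\label{eq:amgm}
\prod_{i=1}^tg_u(X_i)=M^u_t\prod_{i=1}^tg_u(\mu_i)\le M^u_t\,g_u(\bar\mu_t)^t\,.
\end{equation}
So $W^\rho_t(X^t,\bar\mu_t)\le\int M^u_t\,\rho(\dd u)$, and optional stopping shows that $W^\rho$ is a running e-process. It has the form \eqref{eq:coin}, with $\lambda_t$ the average of $\lambda^u(m)$ under the weights $W^u_{t-1}\rho(\dd u)$, and $\lambda_t=0$ if these vanish. Convexity follows from that of $m\mapsto g_u(m)^{-t}$.

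Let $s=\log u$, $\ell=\log\frac m{1-m}$ and $y=s+\ell$, so that $\sqrt{b(1-b)}=1/(2\cosh(y/2))$. We have
\[
1+s^2\le1+2\ell^2+2y^2\le(8+\ell^2)(2+y^2/4)\le(8+\ell^2)\,2\cosh(y/2)\,.
\]
Hence $Z^{1/2}_t\le\pi(8+\ell^2)W^\rho_t$, and Lemma~\ref{lem:KT} gives \eqref{eq:regret}.
\end{proof}

For the Cauchy prior, the resulting confidence sets are therefore intervals, and all their points in $(0,1)$ satisfy
\[
\log K_t(X^t,m)<\log\frac{2\sqrt t}\delta+\log\Big(8+\log^2\tfrac m{1-m}\Big)\,.
\]
Without the last term, this is the guarantee that the universal portfolio gives for a constant mean \citep{orabona24}.

Inequality \eqref{eq:amgm} also has a consequence for testing. Fix $m$ and a prior $\nu$ on $[0,1/m]$, and let $U_t=\int\prod_{i\le t}(1+\lambda(X_i-m))\,\nu(\dd\lambda)$. These bets correspond to $u\ge1$, for which $g_u$ is non-decreasing. So, on $\{\bar\mu_t\le m\}$, $U_t$ is bounded by a mixture of the martingales $M^u_t$, and
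\[
\Pp\big(\exists t\,:\,U_t\ge1/\delta\text{ and }\bar\mu_t\le m\big)\le\delta\,.
\]
In particular, the one-sided universal portfolio is valid, with no modification, for the \emph{weak null} of \citet{choe24}, which asks that $\bar\mu_t\le m$ for all $t$.

\subsection{A closed-form confidence sequence}

\begin{corollary}\label{cor:EB}
Let $\hat\sigma_t^2=\frac1t\sum_{i\le t}(X_i-\bar X_t)^2$ and $r_t=\log\big(2\sqrt t\,(8+\log^2t)/\delta\big)$. In every model, with probability at least $1-\delta$,
\[
|\bar X_t-\bar\mu_t|\le\hat\sigma_t\sqrt{\frac{2r_t}t}+\frac{5r_t}t\,,\qquad\forall t\ge1\,.
\]
\end{corollary}
\begin{proof}
Take the Cauchy prior. By Proposition~\ref{prop:cs}, it is enough to show that every $m\in(0,1)$ with $W^\rho_t(X^t,m)<1/\delta$ lies within the stated distance of $\bar X_t$. Suppose not. By symmetry we may take $m<\bar X_t$. Let $m'=m+\frac1{t+1}$ and $d=\bar X_t-m'$. Since $r_t\ge1$,
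\begin{equation}\label{eq:d}
d>\hat\sigma_t\sqrt{2r_t/t}+4r_t/t\,.
\end{equation}
In particular $m'\in[\frac1{t+1},\frac t{t+1}]$, so $|\log\frac{m'}{1-m'}|\le\log t$. For $0<y<\bar X_t$, the AM--GM inequality gives $W^\rho_t(X^t,y)\le(\bar X_t/y)^t$, which tends to $1$ as $y\uparrow\bar X_t$. By convexity $W^\rho_t(X^t,m')<1/\delta$, and \eqref{eq:regret} yields $\log K_t(X^t,m')<r_t$.

Now let $V=\hat\sigma_t^2+d^2$ and $\lambda=d/(V+d)\in(0,1)$. Since $\log(1+\lambda z)\ge\lambda z-\frac{\lambda^2z^2}{2(1-\lambda)}$ for $|z|\le1$,
\[
\frac{r_t}t>\lambda d-\frac{\lambda^2V}{2(1-\lambda)}=\frac{d^2}{2(V+d)}\ge\frac{d^2}{2(\hat\sigma_t^2+2d)}\,.
\]
This contradicts \eqref{eq:d}.
\end{proof}

For i.i.d.\ data with variance $\sigma^2>0$, the half-width is asymptotic to $\sigma\sqrt{\log t/t}$. This is the property that \citet{chugg25} call asymptotic sharpness. Their bound has $\sigma^2$ replaced by the strictly larger constant $2\,\E[-\log(1-|X-\mu|)-|X-\mu|]$.

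\section{The class of lossless running e-processes}

For a constant mean, the player can use any predictable strategy, and can choose it separately for each $m$. We now show that drift removes almost all of this freedom.

\begin{theorem}\label{thm:rigid}
Every lossless running e-process equals $W^\rho$ for a unique probability measure $\rho$ on $[0,\infty]$. Two lossless running e-processes with the same $E_1$ coincide.
\end{theorem}
\begin{proof}
Let $E$ be lossless and let $H_{t+1}(x^t,m)=E_t(x^t,m)\lambda_{t+1}(x^t,m)$ be the amount staked, so that
\begin{equation}\label{eq:stake}
E_{t+1}(x^{t+1},m)=E_t(x^t,m)+H_{t+1}(x^t,m)(x_{t+1}-m)\,.
\end{equation}

\emph{Step 1: the stake defines a supporting line.} As in \citet{clerico25}, we test validity on finitely supported laws that charge a prescribed history. Fix $t\ge1$, $x^t$, and $m,m'\in(0,1)$ such that $y=m'+t(m'-m)$ lies in $[0,1]$. For each $i$, there is a law with mean $m$ that charges $x_i$ and is carried by $x_i$ and one endpoint. Let $Q$ be the average of these $t$ laws. Consider the model where $X_1,\dots,X_t$ are i.i.d.\ from $Q$ and all later observations equal $y$. Then $\bar\mu_t=m$ and $\bar\mu_{t+1}=m'$.

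Let $\tau=t+1$ on the event $A=\{X^t=x^t\}$, and $\tau=t$ otherwise. By \eqref{eq:coin} we have $\E[E_t(X^t,m)]=1$, so
\[
1\ge\E[E_\tau(X^\tau,\bar\mu_\tau)]=1+\Pp(A)\big(E_{t+1}(x^t,y,m')-E_t(x^t,m)\big)\,.
\]
As $\Pp(A)>0$, \eqref{eq:stake} gives
\begin{equation}\label{eq:support}
E_t(x^t,m)\ge E_t(x^t,m')-t\,H_{t+1}(x^t,m')\,(m-m')\,.
\end{equation}

\emph{Step 2: a recursion.} Every point of $(0,1)$ has a neighbourhood on which \eqref{eq:support} holds for all pairs $m,m'$. There, $E_t(x^t,\cdot)$ is a supremum of affine functions, hence convex and continuous. This is true for all $t$ and $x^t$, so
\[
H_{t+1}(x^t,m)=E_{t+1}(x^t,1,m)-E_{t+1}(x^t,0,m)
\]
is also continuous in $m$. Using \eqref{eq:support} with $m$ and $m'$ in both orders, we see that the difference quotient of $E_t(x^t,\cdot)$ lies between $-tH_{t+1}(x^t,m)$ and $-tH_{t+1}(x^t,m')$. Therefore $\partial_mE_t=-tH_{t+1}$. If all the $E_t$ are of class $C^k$ in $m$, then so are all the $H_{t+1}$, and so all the $E_t$ are of class $C^{k+1}$. Hence they are smooth, and
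\begin{equation}\label{eq:rec}
E_{t+1}(x^{t+1},m)=E_t(x^t,m)-\frac{x_{t+1}-m}t\,\partial_mE_t(x^t,m)\,.
\end{equation}
This proves that $E_1$ determines $E$.

\emph{Step 3: solving the recursion.} Write $E_1(x,m)=1+\lambda(m)(x-m)$, with $\lambda$ smooth. Set $a_0=1$ and $a_k=(-1)^{k-1}\lambda^{(k-1)}/(k-1)!$ for $k\ge1$, so that $a_k'=-k\,a_{k+1}$. Let $e_k$ be the $k$-th elementary symmetric polynomial in $x_1-m,\dots,x_t-m$. We claim that
\begin{equation}\label{eq:sym}
E_t(x^t,m)=\sum_{k=0}^ta_k(m)\,e_k\,.
\end{equation}
This holds for $t=1$. If it holds for $t$, then $\partial_me_k=-(t-k+1)e_{k-1}$ gives $\partial_mE_t=-t\sum_{k=0}^ta_{k+1}e_k$. Substituting in \eqref{eq:rec} proves it for $t+1$.

\emph{Step 4: positivity.} Fix $m$. By \eqref{eq:coin}, the weights $E_t(x^t,m)\prod_{i\le t}m^{x_i}(1-m)^{1-x_i}$, for $x^t\in\{0,1\}^t$, form a consistent family of probability distributions. By \eqref{eq:sym} they are exchangeable. De Finetti's theorem provides a probability measure $\nu_m$ on $I_m$ such that
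\[
E_t(x^t,m)=\int\prod_{i=1}^t\big(1+\gamma(x_i-m)\big)\,\nu_m(\dd\gamma)\,,\qquad\forall x^t\in\{0,1\}^t\,.
\]
The products $\prod_{i\in S}(x_i-m)$, for $S\subseteq\{1,\dots,t\}$, are linearly independent on $\{0,1\}^t$. Comparing with \eqref{eq:sym}, we get $a_k(m)=\int\gamma^k\,\nu_m(\dd\gamma)$.

In particular $|a_k(m)|\le\min\{m,1-m\}^{-k}$, so $\lambda$ is real analytic on $(0,1)$. Expanding at $\frac12$,
\[
\lambda(m)=\sum_{k\ge0}(-1)^ka_{k+1}(\tfrac12)\,(m-\tfrac12)^k=\int\frac\gamma{1+\gamma(m-\frac12)}\,\nu_{1/2}(\dd\gamma)
\]
near $\frac12$. As $|\gamma|\le2$, the right-hand side is analytic on $(0,1)$, so the identity holds there. For $\gamma=\lambda^u(\frac12)$ the integrand equals $\lambda^u(m)$. Let $\rho$ be the image of $\nu_{1/2}$ under $\gamma\mapsto u$. Then $E_1=W^\rho_1$. By Theorem~\ref{thm:valid} and Step 2, $E=W^\rho$. Finally, $\rho$ is unique, because $E$ determines the moments of the compactly supported measure $\nu_{1/2}$.
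\end{proof}

As an example, the first bet of the two-sided universal portfolio is $\frac12(\frac1m-\frac1{1-m})$. This is also the first bet of the mixture that puts mass $\frac12$ on each of $u=0$ and $u=\infty$. That mixture is ruined by the data $(0,1)$, while the universal portfolio is not. So, as a function of $m$, the universal portfolio is not a running e-process.

\section{The price of drift}

The bound \eqref{eq:regret} deteriorates as $m$ approaches $0$ or $1$. We now ask how much of this is unavoidable, allowing also procedures that are not lossless. For $\varepsilon\in[0,\frac14]$ let
\[
R_n(\varepsilon)=\inf_E\ \sup_{x^n}\ \sup_{m\in[\varepsilon,1-\varepsilon]\cap(0,1)}\ \log\frac{K_n(x^n,m)}{E_n(x^n,m)}\,,
\]
where the infimum is over all running e-processes. For a constant mean, the corresponding minimax regret is $\frac12\log(\pi n/2)+o(1)$ \citep{shtarkov87,ordentlich98}.

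\begin{theorem}\label{thm:price}
Let $c_\star=\sqrt\pi/(4(2e)^{1/4})$.
\begin{enumerate}
\item[(i)] As $n\to\infty$, $\;R_n(0)=\frac54\log n+\log c_\star+o(1)$.
\item[(ii)] Uniformly in $n\ge1$ and $\varepsilon\in[0,\frac14]$, $\;R_n(\varepsilon)=\frac12\log n+\frac34\log\min\{n,\log\frac1\varepsilon\}+O(1)$.
\end{enumerate}
\end{theorem}

The leading term in (i) can be attained at all times simultaneously.

\begin{theorem}\label{thm:anytime}
There is an absolute constant $C$ such that $K_t/\big(C\,t^{5/4}\log^2(t+1)\big)$ is a running e-process.
\end{theorem}

Both proofs are in the appendix. They start from Shtarkov's normalisation argument. Define
\begin{equation}\label{eq:Cn}
C_n(\varepsilon)=\sup_{\text{models}}\E\big[K_n(X^n,\bar\mu_n)\,\one{\varepsilon\le\bar\mu_n\le1-\varepsilon}\big]\,.
\end{equation}
If $K_n\le e^RE_n$ on the given range of $m$, then $C_n(\varepsilon)\le e^R$. Conversely, setting $E_n=K_n\one{\varepsilon\le m\le1-\varepsilon}/C_n(\varepsilon)$ and $E_t=0$ for $t\ne n$ defines a running e-process. So $R_n(\varepsilon)=\log C_n(\varepsilon)$.

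Here is some intuition for the exponent $\frac54$. On a binary sequence with $k\ll n$ ones, $K_n$ is about $\sqrt k$ times the integral of $W^u_n$ against the improper prior $\dd u/u$. An adversary can start with a tiny mean and multiply it by a large factor at each round, until the first one appears. Each round of this search collects one unit of prior mass, on a new scale of $u$. However, a search of length $j$ makes \eqref{eq:amgm} lossy, by a factor of roughly $\exp(-jk^2/2n^2)$. The best compromise has $j$ of order $n$ and $k$ of order $\sqrt n$, which gives $n\cdot n^{1/4}$.

Our lower bounds use binary models, where \eqref{eq:kl} is an equality. The event $\bar\mu_n\in\{0,1\}$ contributes at most $1$ to the expectation below. We thus obtain the following.

\begin{corollary}\label{cor:maurer}
As $n\to\infty$,
\[
\sup_{\text{models}}\E\big[e^{n\,\kl(\bar X_n,\bar\mu_n)}\big]=(c_\star+o(1))\,n^{5/4}\,.
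\]
\end{corollary}

\section{Perspectives}\label{sec:persp}

The concavity step \eqref{eq:amgm} goes back to \citet{hoeffding63}, who used it for independent variables with unequal means. \citet{zhang05} applied it to dependent data, and obtained relative-entropy tail bounds for $\bar\mu_n$ at a fixed sample size. Related fixed-sample bounds are due to \citet{kato20}. Mixtures of constant bets, and the fact that they give intervals, are familiar in the constant-mean setting \citep{orabona24,ryu24}. What Theorem~\ref{thm:valid} adds is a way of tying the priors together across candidate means, so that the mixture survives drift and keeps its regret guarantee. To our knowledge, Theorems~\ref{thm:rigid} and~\ref{thm:price} have no earlier counterpart.

The closest construction for the running mean is that of \citet{mineiro22}. Its factors are $e^{\lambda(\hat x-m)}(1+\lambda(x-\hat x))$, with $\lambda\in[0,1)$ and $\hat x\in[0,1]$ a prediction, and it dominates the supermartingale of \citet{howard21}. For a constant $\hat x$, this is a fixed-odds bet in which $1/g_u(m)$ is replaced by a smaller exponential function, tangent at $m=\hat x$. These factors, like those of \citet{chugg25}, never exceed $e$. On a sequence of ones $K_t=m^{-t}$, so their regret is linear in $t$ as soon as $m<1/e$.

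We do not claim that our intervals are narrower on every data set. If the conditional means fluctuate in a way that can be predicted well, the methods above benefit from the predictions, while fixed-odds mixtures do not. Theorem~\ref{thm:rigid} shows that any such adaptivity must be paid for when the mean happens to be constant. Also, iterated-logarithm boundaries \citep{howard21} eventually become narrower than any bound of order $\sqrt{\log t/t}$, including Corollary~\ref{cor:EB}.

The complete-class results of \citet{clerico25,clerico26} concern hypotheses that constrain each conditional distribution separately. There, every predictable choice of maximal one-step bets is allowed. A constraint on the running mean couples different rounds, and this is the source of the rigidity in Theorem~\ref{thm:rigid}. Describing all the maximal running e-processes, including those that are not lossless, remains open.

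Corollary~\ref{cor:maurer} should be compared with the bound $2\sqrt n$, due to \citet{maurer04} for i.i.d.\ variables and extended by \citet{seldin12} to a constant conditional mean. Through the usual change of measure, it gives a PAC-Bayes-kl inequality for arbitrarily dependent losses, with the risk replaced by the average conditional risk and $2\sqrt n$ replaced by $(c_\star+o(1))n^{5/4}$.

Finally, the validity proof extends directly to mixtures of constantly rebalanced portfolios for observations in a simplex. We do not know the analogues of Theorems~\ref{thm:rigid} and~\ref{thm:price} in that setting.

\appendix
\section{Proofs of Theorems~\ref{thm:price} and~\ref{thm:anytime}}

Throughout, $K_t$, $W^u_t$ and $Z^\alpha_t$ are evaluated at $(X^t,\bar\mu_t)$, and $\alpha\in\{\frac14,\frac12\}$.

\subsection{Preliminaries}

\paragraph{Reduction to binary models.}
Given a model, adjoin independent uniform variables $\xi_t$ on $[0,1]$, add $\xi_1,\dots,\xi_t$ to $\F_t$, and let $Y_t=\one{\xi_t\le X_t}$. The $Y_t$ form a binary model with the same conditional means $\mu_t$. Given the original sigma-field, they are independent with means $X_t$. Since $K_t$ is convex in each observation, replacing $X$ by $Y$ can only increase the conditional expectation of $K_t$. So, for all upper bounds, we may assume that the model is binary.

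\paragraph{A deterministic estimate.}
For $w\ge0$ let
\[
\beta=\frac w{1+w}\,,\qquad h(w)=\frac w{(1+w)^2}=\beta(1-\beta)\,,\qquad\psi(w)=\log(1+w)-\frac w{1+w}\,.
\]
Then $\psi=-\log(1-\beta)-\beta\ge\beta^2/2$. Also $\psi(w)\le w^2/2$, since $\psi'=h$. For $1\le j\le t$ and $0\le v\le tw$, define
\[
D_{t,j}(v,w)=(1+w)^{-t}\Big(1+\frac{tw-v}{t-j}\Big)^{t-j}\,,
\]
where the last factor is $1$ if $j=t$.

\begin{lemma}\label{lem:D}
We have $D_{t,j}(v,w)\le\exp\big(-j\psi(w)-\frac v{1+w}\big)$, and
\[
h(w)^\alpha D_{t,j}(v,w)\le\frac{e^{5/2}\,\beta^\alpha e^{-j\beta^2/2}}{(1+v)^{1+\alpha}}\le\frac{e^{5/2}\,j^{-\alpha/2}}{(1+v)^{1+\alpha}}\,.
\]
\end{lemma}
\begin{proof}
For $j<t$ let $w'=(tw-v)/(t-j)$. Then $(t-j)\log\frac{1+w'}{1+w}\le(t-j)\frac{w'-w}{1+w}=\frac{jw-v}{1+w}$, which is the first claim. For $j=t$ it follows from $v\le tw$.

Next, $e^{-\psi}\le e(1-\beta)$ and $e^{-(j-1)\psi}\le e^{1/2}e^{-j\beta^2/2}$. Hence
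\[
h(w)^\alpha D_{t,j}(v,w)\le e^{3/2}\,\beta^\alpha e^{-j\beta^2/2}\,(1-\beta)^{1+\alpha}e^{-v(1-\beta)}\,.
\]
For $z\in[0,1]$ we have $z^{1+\alpha}e^{-vz}\le e\,z^{1+\alpha}e^{-(1+v)z}\le e\,(1+v)^{-1-\alpha}$. We conclude by taking $z=1-\beta$ and noting that $\sup_{y>0}y^\alpha e^{-y^2/2}\le1$.
\end{proof}

\paragraph{Splitting at the first one.}
For $u>1$ write $a=u-1$, so that $g_u(x)=1+ax$. In a binary model, let $J$ be the time of the first one, and let
\[
T_t=\int_2^\infty W^u_t\;h(a\bar\mu_t)^\alpha\,\frac{\dd u}u\,.
\]
Let $J'$ and $T'_t$ be the same objects for the observations $1-X_i$. We have $b(1-b)\le\frac ua\,h(a\bar\mu_t)$. Flipping the observations replaces $u$ by $1/u$ and $b$ by $1-b$. Therefore, for every $U\ge2$,
\begin{equation}\label{eq:split}
Z^\alpha_t\le\int_{1/U}^UW^u_t\,\frac{\dd u}u+\frac U{U-1}\,(T_t+T'_t)\,.
\end{equation}
By Theorem~\ref{thm:valid}, the first term has expectation at most $2\log U$ at any bounded stopping time.

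\begin{lemma}\label{lem:first}
On $\{J>t\}$ we have $T_t\le B(\alpha,\alpha)$. Moreover, let $\tau$ be a bounded stopping time and $j\ge1$. Let $\Phi\ge0$ be a Borel function such that $\Phi(v)\ge h(w)^\alpha D_{t,j}(v,w)$ for every value $t\ge j$ of $\tau$ and all $0\le v\le tw$. Then
\[
\E\big[\one{J=j\le\tau}\,T_\tau\big]\le\Pp(J\ge j)\int_0^\infty\Phi(v)\,\dd v\,.
\]
\end{lemma}
\begin{proof}
On $\{J>t\}$ we have $W^u_t\le1$ for $u\ge2$, so $T_t\le\int_0^\infty h(w)^\alpha\,\dd w/w=B(\alpha,\alpha)$.

Fix $u\ge2$ and let $N_t=\prod_{i=j+1}^t\frac{1+aX_i}{1+a\mu_i}$. This is a martingale for $t\ge j$, with $N_j=1$. Put $v=a\mu_j$ and $w=a\bar\mu_t$, so that $\sum_{i=j+1}^ta\mu_i\le tw-v$. On $\{J=j\le t\}$, the AM--GM inequality gives
\begin{equation}\label{eq:WD}
W^u_t\le u\,N_t\,(1+w)^{-t}\prod_{i=j+1}^t(1+a\mu_i)\le u\,N_t\,D_{t,j}(v,w)\,.
\end{equation}
The event $\{J=j\le\tau\}$ is in $\F_j$. By optional stopping, and then conditioning on $\F_{j-1}$,
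\[
\frac1u\,\E\big[\one{J=j\le\tau}\,W^u_\tau\,h(a\bar\mu_\tau)^\alpha\big]\le\E\big[\one{J=j}\,\Phi(a\mu_j)\big]=\E\big[\one{J\ge j}\,\mu_j\,\Phi(a\mu_j)\big]\,.
\]
Integrate over $u$ and substitute $v=a\mu_j$ inside the expectation.
\end{proof}

By Lemma~\ref{lem:D}, we can always take $\Phi(v)=e^{5/2}j^{-\alpha/2}(1+v)^{-1-\alpha}$, which gives
\begin{equation}\label{eq:crude}
\E\big[\one{J=j\le\tau}\,T_\tau\big]\le C\,j^{-\alpha/2}\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:anytime}}
Take $\alpha=\frac12$ and $U=2$, and let $\omega_t=t^{-3/4}/\log^2(t+1)$. This sequence is decreasing. By Lemma~\ref{lem:first} and \eqref{eq:crude},
\[
\E[\omega_\tau T_\tau]\le\omega_1B(\tfrac12,\tfrac12)+C\sum_{j\ge1}\omega_j\,j^{-1/4}\le C\,,
\]
and the same holds for $T'$. By \eqref{eq:split}, $\E[\omega_\tau Z^{1/2}_\tau]\le C$. Lemma~\ref{lem:KT} gives $K_t/(t^{5/4}\log^2(t+1))\le\frac2\pi\omega_tZ^{1/2}_t$, and the claim follows.\qed

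\subsection{Proof of Theorem~\ref{thm:price}(i)}
We must show that $C_n(0)\sim c_\star n^{5/4}$. Define
\[
G(s)=\sup_{y>0}\sqrt y\,\exp\Big(-\frac{s\,y^2}{2(1-s)}\Big)=\Big(\frac{1-s}{2es}\Big)^{1/4}\,,\qquad s\in(0,1)\,.
\]
The supremum is attained at $y_s=\sqrt{(1-s)/(2s)}$. Since $B(\frac34,\frac54)=\pi/(2\sqrt2)$,
\begin{equation}\label{eq:cstar}
\frac1{\sqrt{2\pi}}\int_0^1G(s)\,\dd s=c_\star\,.
\end{equation}

\paragraph{Upper bound.}
Let $\Phi_{n,j}(v)=\sup_{w\ge v/n}h(w)^\alpha D_{n,j}(v,w)$ and $\phi_{n,j}=\int_0^\infty\Phi_{n,j}$. We apply \eqref{eq:split} with $U=n\ge2$, and Lemma~\ref{lem:first} with $\tau=n$. For $j\ge2$, the events $\{J\ge j\}$ and $\{J'\ge j\}$ are disjoint. So, in every binary model,
\begin{equation}\label{eq:EZ}
\E[Z^\alpha_n]\le2\log n+C+\frac n{n-1}\sum_{j=2}^n\phi_{n,j}\,.
\end{equation}
For $\alpha=\frac14$, Lemma~\ref{lem:D} shows that this is $O(n^{7/8})$.

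Now let $\alpha=\frac12$. Fix $s\in(0,1)$ and $v>0$, let $j=\lceil sn\rceil$, and write $w=y/\sqrt n$. Then $n^{1/4}h(w)^{1/2}\le\sqrt y$. For any fixed $Y$, a second-order expansion of the logarithms gives
\[
\log D_{n,j}(v,w)=-v-\frac{y^2}{2(1-s)}+\frac{y^2}2+o(1)=-v-\frac{s\,y^2}{2(1-s)}+o(1)\,,
\]
uniformly over $v/\sqrt n\le y\le Y$. For $y>Y$ and $n$ large we have $\sqrt n\,\beta\ge Y/2$. In that range, Lemma~\ref{lem:D} bounds $n^{1/4}h(w)^{1/2}D_{n,j}(v,w)$ by $e^{5/2}\sup_{z\ge Y/2}\sqrt z\,e^{-sz^2/2}$, which vanishes as $Y\to\infty$. Hence
\[
\limsup_{n\to\infty}\,n^{1/4}\,\Phi_{n,\lceil sn\rceil}(v)\le e^{-v}G(s)\,.
\]
By Lemma~\ref{lem:D}, these functions of $(s,v)$ are dominated by $e^{5/2}s^{-1/4}(1+v)^{-3/2}$, which is integrable. The reverse Fatou lemma gives
\[
\limsup_{n\to\infty}\,n^{-3/4}\sum_{j=1}^n\phi_{n,j}\le\int_0^1G(s)\,\dd s\,.
\]

Finally, fix $\eta>0$. We use Lemma~\ref{lem:KT} with $\alpha=\frac12$ when $\min\{k,n-k\}$ exceeds a large constant, and with $\alpha=\frac14$ otherwise. This gives a constant $C_\eta$ such that, on all binary sequences,
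\[
K_n\le(1+\eta)\sqrt{\frac n{2\pi}}\,Z^{1/2}_n+C_\eta\,n^{1/4}Z^{1/4}_n\,.
\]
The last term has expectation $O(n^{9/8})$. By \eqref{eq:cstar} and \eqref{eq:EZ}, $\limsup_n n^{-5/4}C_n(0)\le(1+\eta)c_\star$.

\paragraph{Lower bound.}
Let $n_1=\lceil\sqrt n\rceil$ and $r_1=n^{1/8}$, and let $\Lambda$ be a large number. We specify a binary model through its conditional means up to time $n$.
\begin{itemize}
\item Up to and including the round of the first one, $\mu_i=\Lambda^{i-n-1}$.
\item If the first one occurs at time $j$, and $n_2=n-j-n_1\ge1$, then $\mu_i=\mu_j\,r_1/n_1$ for the next $n_1$ rounds. Let $N_1$ be the number of ones in these rounds.
\item In the last $n_2$ rounds, $\mu_i=\mu_j\,r_2/n_2$, where
\[
r_2=\frac{r_1k_j}{N_1+1}\,,\qquad k_j=\sqrt{\frac{n(n-j)}{2j}}\,.
\]
Let $N_2$ be the number of ones in these rounds.
\end{itemize}
In all other cases $\mu_i=\frac12$. For $\Lambda$ large, all these values lie in $(0,1)$.

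Consider a path with first one at such a time $j$, and with $k=1+N_1+N_2$ ones in total. By \eqref{eq:kl}, its probability multiplied by $K_n$ equals
\[
\Big(\frac kn\Big)^k\Big(1-\frac kn\Big)^{n-k}\prod_{i:x_i=1}\frac{\mu_i}{\bar\mu_n}\prod_{i:x_i=0}\frac{1-\mu_i}{1-\bar\mu_n}\,.
\]
Let $\Lambda\to\infty$ with $n$ fixed. Along this path all the $\mu_i$ tend to zero, and $n\bar\mu_n/\mu_j\to A=1+r_1+r_2$. Summing over paths, we get $C_n(0)\ge\sum_{j<n-n_1}V_{n,j}$, where
\[
V_{n,j}=\sum_{N_1,N_2}\binom{n_1}{N_1}\binom{n_2}{N_2}\Big(\frac{r_1}{n_1}\Big)^{N_1}\Big(\frac{r_2}{n_2}\Big)^{N_2}\frac{k^k(1-k/n)^{n-k}}{A^k}\,.
\]

We rewrite this sum as an expectation. Let $\Theta$ be a standard exponential variable. Given $\Theta$, let $N_1$ be Poisson with mean $r_1\Theta$. Given $(\Theta,N_1)$, let $N_2$ be Poisson with mean $r_2\Theta$. The pair $(N_1,N_2)$ has mass function $\frac{r_1^{N_1}r_2^{N_2}}{N_1!\,N_2!}\frac{(k-1)!}{A^k}$. Hence, with $(n)_N=n(n-1)\cdots(n-N+1)$,
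\[
V_{n,j}=\E\bigg[\frac{(n_1)_{N_1}}{n_1^{N_1}}\cdot\frac{(n_2)_{N_2}}{n_2^{N_2}}\cdot\frac{k^k(1-k/n)^{n-k}}{(k-1)!}\bigg]\,,
\]
where the integrand is zero unless $N_1\le n_1$ and $N_2\le n_2$.

Fix $s\in(0,1)$, take $j=\lceil sn\rceil$, and let $n\to\infty$. In probability, $(N_1+1)/(r_1\Theta)\to1$, and so $N_1^2/n_1\to0$. Moreover $k_j/\sqrt n\to y_s$, so $r_2\Theta/\sqrt n$, $N_2/\sqrt n$ and $k/\sqrt n$ all tend to $y_s$ in probability. The first factor in the expectation therefore tends to $1$, and the second to $\exp(-y_s^2/(2(1-s)))$. By Stirling's formula, the third factor divided by $n^{1/4}$ tends to $\sqrt{y_s/(2\pi)}\,e^{y_s^2/2}$. By Fatou's lemma,
\[
\liminf_{n\to\infty}\,n^{-1/4}\,V_{n,\lceil sn\rceil}\ge\frac{G(s)}{\sqrt{2\pi}}\,.
\]
A second application of Fatou's lemma, in $s$, and \eqref{eq:cstar} give $\liminf_n n^{-5/4}C_n(0)\ge c_\star$.\qed

\subsection{Proof of Theorem~\ref{thm:price}(ii)}
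Let $L=\min\{n,\log\frac1\varepsilon\}\ge1$. We must show that $c\sqrt n\,L^{3/4}\le C_n(\varepsilon)\le C\sqrt n\,L^{3/4}$. In this section $\alpha=\frac12$.

\paragraph{Upper bound.}
By Lemma~\ref{lem:KT}, \eqref{eq:split} with $U=2$, and symmetry, it is enough to show that $\E[T_n\one{\bar\mu_n\ge\varepsilon}]\le CL^{3/4}$. Let $l=\lceil L\rceil\le n$. By \eqref{eq:crude}, the event $\{J\le l\}$ contributes at most $Cl^{3/4}$. If $l=n$, the event $\{J>l\}$ contributes at most $B(\frac12,\frac12)$.

Otherwise $L=\log\frac1\varepsilon$. Let $N=\prod_{i=l+1}^n\frac{1+aX_i}{1+a\mu_i}$, which has mean one, and let $w=a\bar\mu_n$. Arguing as in \eqref{eq:WD}, on $\{J>l\}$ we have $W^u_n\le N\,D_{n,l}(0,w)\le N\,e^{-l\psi(w)}$. Since $h(w)\le\min\{\beta,1/w\}$, on $\{\bar\mu_n\ge\varepsilon\}$ we also have
\[
h(w)^{1/2}e^{-l\psi(w)}\le\min\big\{l^{-1/4},\,(a\varepsilon)^{-1/2}\big\}\,.
\]
So the event $\{J>l\}$ contributes at most
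\[
\int_1^\infty\min\big\{l^{-1/4},\,(a\varepsilon)^{-1/2}\big\}\,\frac{\dd a}a\le l^{-1/4}L+2\le L^{3/4}+2\,.
\]

\paragraph{Lower bound.}
By Lemma~\ref{lem:KT}, it is enough to find a binary model with $\E[Z^{1/2}_n\one{\varepsilon\le\bar\mu_n\le1-\varepsilon}]\ge cL^{3/4}$. If $L<2$ we take fair coin flips, for which $\E[Z^{1/2}_n]=\pi$.

Otherwise let $q=\lfloor L/2\rfloor\le n/2$, $\eta=q^{-1/2}$, and $p_i=2^{i-q-1}$ for $i\le q$. Up to and including the round of the first one, and at most until round $q$, let $\mu_i=p_i$. If $J=j\le q$, let $\mu_i=\eta p_j$ for all $i>j$. In all other cases let $\mu_i=\frac12$.

Fix $j\le q$. As $\sum_{i<j}p_i\le p_j\le\frac12$, we have $\Pp(J=j)\ge p_j/2$. On $\{J=j\}$, the running mean $\bar\mu_n$ equals a constant $m_j$, with
\[
\varepsilon\le e^{-L}\le4^{-q}\le\eta p_j/2\le m_j\le p_j\le\tfrac12\,.
\]
Consider those $u$ for which $v=ap_j\in[1,2]$, and put $z=1+\eta v$ and $w=am_j\in[\eta/2,2]$. Then
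\[
\E[W^u_n\,|\,J=j]=\frac{u\,z^{n-j}}{(1+w)^n}\,,\qquad b(1-b)\ge\frac{w(1-m_j)}{(1+w)^2}\ge\frac\eta{36}\,.
\]
Moreover, $n\log\frac{1+w}z\le n\big(\frac{1+w}z-1\big)=\sum_{i\le j}\big(\frac{1+ap_i}z-1\big)\le2v-\frac{j\eta v}z$. Therefore
\[
\log\frac{z^{n-j}}{(1+w)^n}\ge-j\psi(\eta v)-2v\ge-\frac{j\eta^2v^2}2-2v\ge-6\,.
\]
These values of $u$ form an interval of length $1/p_j$. Integrating over it gives $\E[\one{J=j}Z^{1/2}_n]\ge e^{-6}\sqrt\eta/12$. Summing over $j\le q$, we obtain the lower bound $e^{-6}q^{3/4}/12\ge cL^{3/4}$.\qed

\end{document}
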